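# Blocks and Representation Type of Affine Temperley–Lieb Algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We describe the finite-dimensional modules of the affine Temperley–Lieb algebra, and of its two standard enlargements, over an algebraically closed field of any characteristic and for every value of the parameter. We find the blocks and their basic algebras, decide which blocks are wild, and list the indecomposable modules in all the others.

## 1. Introduction

The affine Temperley–Lieb algebra $TL(\widehat A_{n-1})$ is spanned by diagrams on a cylinder, and lies inside two larger diagram algebras $O_n\subset D_n$. Green [15] parametrised its finite-dimensional simple modules for generic parameter, apart from those in the cell without vertical edges. Graham and Lehrer [14] found all the simple $D_n$-modules and, in characteristic zero, the composition factors of the cell modules. Cox, Graham and Martin [7] found the decomposition numbers of the related blob algebra in positive characteristic.

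Less is known about the other modules. Erdmann and Green [12] described them in the blocks where the associated $q$-Jones algebra is semisimple. Pinet and Saint-Aubin [17] analysed the spin chain modules, and recorded the description of all finite-dimensional indecomposables as an open problem.

We settle this problem for all three algebras, with no restriction on the characteristic or the parameter. Every block is Morita equivalent to an explicit endomorphism ring built from tilting modules for $SL_2$. It is either wild or given by one of four small quivers with relations, and we determine which. For example, when the parameter is generic, $TL(\widehat A_{2})$ has no wild block, while for $n\ge4$ the algebra $TL(\widehat A_{n-1})$ has exactly one, the block of the trivial module. For a general wild block we give the basic algebra as an endomorphism ring, not by generators and relations.

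The method draws on the theory of Soergel bimodules. Our bimodules are a rank one case of the K-theoretic ones of [6, 10], and the use of a weight decomposition over the fraction field follows Abe [1]. Links between Soergel bimodules and Temperley–Lieb or blob algebras appear in [2, 11, 16], and Vu [19] relates them to quantum Harish-Chandra bimodules at odd roots of unity. We use no results from those papers.

In §2 we collect the facts that we quote. In §3 we realise $D_n$ as an endomorphism ring, in §4 we split it into blocks, and in §5 we prove the classification.

## 2. Affine Temperley–Lieb Algebras

Throughout, $K$ is an algebraically closed field of characteristic $p\ge0$, $v\in K^\times$ is arbitrary, and $n\ge3$. Put $q=-v$ and $\delta=v+v^{-1}=-q-q^{-1}$, and fix a square root $q^{1/2}$. Let $\ell\le\infty$ be the multiplicative order of $q^2$. A *block* of an algebra is a block of its category of finite-dimensional modules.

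### 2.1 The three algebras

The algebra $D_n$ has a basis of affine $n$-diagrams, and a contractible loop has the value $\delta$. By [15, Proposition 2.3.7 and its proof], it is generated by $u^{\pm1}$ and $E_i$ $(i\in\mathbb Z/n)$, subject to
$$E_i^2=\delta E_i,\qquad E_iE_{i\pm1}E_i=E_i,\qquad E_iE_j=E_jE_i\quad(j\ne i\pm1),$$
$$uE_iu^{-1}=E_{i+1},\qquad u^2E_{n-1}=E_1E_2\cdots E_{n-1}.$$
We grade $D_n$ by $\mathbb Z/2$, with $u$ odd and the $E_i$ even. The even part is $O_n$.

For $0\le t\le n$ with $t\equiv n \pmod 2$, let $I_t$ be the ideal spanned by the diagrams with at most $t$ vertical edges, and put $I_t=0$ for $t<0$. The ideal $I_t$ is generated by $e_t=E_{t+1}E_{t+3}\cdots E_{n-1}$, where $e_n=1$. By [15, Proposition 2.2.3],
$$TL(\widehat A_{n-1})=K\oplus J,\qquad J=O_n\cap I_{n-2}.$$

### 2.2 Cell modules

We recall the following from [14, §2]. Let $\nu_t=\binom n{(n-t)/2}$. Cutting diagrams in half identifies $I_t/I_{t-2}$ with the $\nu_t\times\nu_t$ matrices over $K[z^{\pm1}]$, with product $XG_tX'$ for a Gram matrix $G_t$. Here $z$ records the winding number. For $t=0$ the entries lie in $K[z+z^{-1}]$, and $z+z^{-1}$ records a noncontractible loop.

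For $z\in K^\times$, the cell module $W_{t,z}$ has dimension $\nu_t$, and $X$ acts on it as $X(z)G_t(z)$. Its quotient $L_{t,z}$ by the kernel of $G_t(z)$ is simple, unless $t=0$ and $\delta=z+z^{-1}=0$, when it is zero. Every simple module killed by $I_{t-2}$ but not by $I_t$ is some $L_{t,z}$.

The diagram $ue_t$ has trace $z$ on $L_{t,z}$ if $t>0$, and trace $z+z^{-1}$ if $t=0$. For given $t$, this trace determines the simple module.

### 2.3 A test for wildness

An *order* is a finite torsion-free $K[[s]]$-algebra $A$ such that $Q\otimes A$ is semisimple, where $Q=K((s))$. We call $A$ wild if its category of finite length modules is wild.

**Theorem 2.3.1** (Drozd [9]; see also [3, §1], [4, §3]). *If an order $A$ is not wild, then there is a hereditary order $H$ with $A\subseteq H\subset Q\otimes A$ and $\operatorname{rad}H=\operatorname{rad}A$, such that $H\otimes_AU$ has length at most $2$ over $A$ for every simple $A$-module $U$.*

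A hereditary order is a product of standard orders, each consisting of the matrices over a discrete valuation ring that are block triangular modulo the maximal ideal [18], [4, §2]. In particular, it contains the central idempotents of $Q\otimes H$, it is the idealiser of its radical, and its indecomposable projectives become simple over $Q$.

**Lemma 2.3.2.** *Let $A$ be a basic order with radical $\mathfrak r$. Below, $f,f_1,f_2$ denote primitive idempotents of $A$, and $\varepsilon$ denotes a central idempotent of $Q\otimes A$. Each of the following conditions implies that $A$ is wild.*

(a) *Some $Q\otimes fAf$ contains three nonzero orthogonal idempotents.*

(b) *For some $\varepsilon$ we have $\varepsilon\mathfrak r\not\subseteq\mathfrak r$.*

(c) *Some $fAf$ is isomorphic to $K+y^2K[[y]]$ or to $K+yM_2(K[[y]])$.*

(d) *There are orthogonal $f_1,f_2$ and a primitive central $\varepsilon$ such that all the $\varepsilon f_i$ and $(1-\varepsilon)f_i$ are nonzero, and $\varepsilon f_1Af_2Af_1\subseteq\mathfrak m^2\varepsilon f_1$. Here $\mathfrak m$ is the valuation ideal of the centre of $\varepsilon(Q\otimes A)$.*

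*Proof.* Suppose that $A$ is not wild, and take $H$ as in Theorem 2.3.1. Then $\dim Hf/\mathfrak rf\le2$ for every $f$. So $Hf$ has at most two indecomposable summands, which excludes (a). Since $\varepsilon\in H$, condition (b) fails.

The order $fHf$ is hereditary, and its radical $f\mathfrak rf$ has codimension at most $2$. In case (c), $fHf$ would be the idealiser $K[[y]]$ or $M_2(K[[y]])$. The first has the wrong radical, and in the second the radical has codimension $4$.

In case (d), $Hf_i/\mathfrak rf_i$ is spanned by $\varepsilon f_i$ and $(1-\varepsilon)f_i$. So the $\varepsilon f_i$ have rank one, and $f_kHf_i=f_kAf_i$ for $k\ne i$. But in a standard order $\varepsilon f_1Hf_2Hf_1\supseteq\mathfrak m\varepsilon f_1$, a contradiction. ∎

## 3. A Bimodule Realisation of $D_n$

In this section we identify $D_n$ with a ring of endomorphisms of a commutative ring. In §3.1 and §3.2, $n$ may be any nonnegative integer.

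### 3.1 Paths and admissible maps

Let $R=K[c]$, where $c=x+x^{-1}\in K(x)$.

**Definition 3.1.1.** Let $B=K[Y^{\pm1}]$ be the $R$-bimodule on which $c$ acts on the left by $Y+Y^{-1}$ and on the right by $qY+(qY)^{-1}$. Put $V_n=B^{\otimes_Rn}$, and write $Y_i$ for the variable in the $i$-th factor.

The commutative ring $V_n$ is obtained from $V_{n-1}$ by adjoining a root $Y_n$ of a monic quadratic. So it is free as a left $R$-module, on the squarefree monomials in the $Y_i$.

A *path* is a sequence $\pi=(\pi_0,\dots,\pi_n)$ with $\pi_0=0$ and steps $\epsilon_i=\pi_i-\pi_{i-1}=\pm1$. Its *weight* is $\pi_n$. Each path defines an $R$-algebra homomorphism $V_n\to K(x)$ by
$$Y_i\longmapsto (xq^{\pi_{i-1}})^{\epsilon_i}.$$
These $2^n$ homomorphisms are distinct, so they identify $K(x)\otimes_RV_n$ with the ring of functions on paths. The functions supported on paths of weight $j$ form the *weight $j$ space*.

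**Definition 3.1.2.** A left $R$-linear map $V_m\to V_n$ is *admissible* if it preserves weights. We write $\mathcal E_n$ for the ring of admissible endomorphisms of $V_n$.

The right action of $c$ on the weight $j$ space is the scalar $xq^j+(xq^j)^{-1}$, so admissible maps are bimodule maps. If $\phi$ has matrix $\phi(x)$ in the basis of paths, then $\phi\otimes1_B$ has two diagonal blocks $\phi(x)$, and $1_B\otimes\phi$ has diagonal blocks $\phi(xq^{\pm1})$. Hence tensor products of admissible maps are admissible. Multiplication by an element of $V_n$ is also admissible.

### 3.2 Cups and caps

We denote short paths by their steps. Define $\cup:R\to V_2$ and $\cap:V_2\to R$ by
$$\cup(1)=qY_1-Y_2,\qquad \cap(f)=-\frac{f(+-)-f(-+)}{x-x^{-1}}.$$
Let $\cup_i,\cap_i$ be these maps applied in positions $i,i+1$. Put $E_i=\cup_i\cap_i$ and $g_i=q+E_i$.

**Lemma 3.2.1.** *The maps $\cup$ and $\cap$ are admissible, and*
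$$\cap\cup=\delta,\qquad \cap_1\cup_2=\cap_2\cup_1=1_B,\qquad qY_1Y_2\cup=\cup,\qquad \cap\, qY_1Y_2=\cap.$$
*Moreover $g_i^{-1}=q^{-1}+E_i$ and $g_iY_ig_i=qY_{i+1}$.*

*Proof.* The function $\cup(1)$ vanishes on $++$ and $--$, and equals $qx^{\pm1}-q^{-1}x^{\mp1}$ on $\pm\mp$. On the latter two paths $qY_1Y_2=1$. The values of any $f$ on them are $\varphi(x)$ and $\varphi(x^{-1})$ for a Laurent polynomial $\varphi$. So $\cap(f)=-\partial\varphi\in R$, where
$$\partial\varphi=\frac{\varphi(x)-\varphi(x^{-1})}{x-x^{-1}}.$$
This gives admissibility and all the displayed identities except the second. For that one, evaluate on the path $+$. Each composite has one nonzero term, giving
$$-\frac{x^{-1}-x}{x-x^{-1}}\,f(+)\qquad\text{and}\qquad \frac{qx-(qx)^{-1}}{qx-(qx)^{-1}}\,f(+)$$
respectively. The path $-$ is treated by inverting $x$.

The formula for $g_i^{-1}$ follows from $E_i^2=\delta E_i$. Finally, $\partial(x\varphi)=\varphi+x^{-1}\partial\varphi$ gives $E_1Y_1=Y_2-qY_1+qY_2E_1$, which says that $g_1Y_1=qY_2g_1^{-1}$. ∎

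Thus every ordinary Temperley–Lieb diagram defines an admissible map, compatibly with composition.

**Proposition 3.2.2.** *The $R$-module $\mathcal E_n$ is free of rank $\binom{2n}n$. It is spanned by the maps $f\circ\Delta\circ f'$, where $f,f'\in V_n$ and $\Delta$ is an ordinary Temperley–Lieb diagram.*

*Proof.* Let $\Gamma\subset V_{2n}$ consist of the elements of weight $0$. It has rank at most $\binom{2n}n$. Bending $n$ strands by nested cups and caps identifies $\mathcal E_n$ with $\Gamma$, and by Lemma 3.2.1 the variables slide through caps. So it suffices to find a basis of $\Gamma$ consisting of $\binom{2n}n$ multiples of the elements
$$\omega_\Delta=\prod_{(i<k)\in\Delta}(qY_i-Y_k),$$
where $\Delta$ is a noncrossing matching of $\{1,\dots,2n\}$.

By induction from the innermost arcs, $\omega_\Delta$ is supported on paths with $\pi_{i-1}=\pi_k$ for each arc $(i,k)$. Mark any set of outermost arcs, and multiply $\omega_\Delta$ by $Y_i$ for each marked arc $(i,k)$. The factors to the left of such an arc force $\pi_{i-1}=0$, and hence $Y_i^2=cY_i-1$. So the factor for this arc may be rewritten as $qcY_i-q-Y_iY_k$.

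The product is now a combination of squarefree monomials. Order these lexicographically with $Y_{2n}>\dots>Y_1$. The leading coefficient is $\pm1$, and the leading monomial involves the right ends of all arcs and the left ends of the marked arcs.

Record this monomial as a word in $0$ and $1$. Reading $0$ and $1$ as opening and closing brackets recovers the unmarked arcs. Pairing the remaining $1$s consecutively recovers the marked ones. So marked matchings correspond bijectively to words in which every $0$ is matched, and there are $\binom{2n}n$ such words.

Our elements have distinct leading monomials, so they form part of a basis of $V_{2n}$. They span a direct summand of the largest possible rank inside $\Gamma$, and therefore span $\Gamma$. ∎

Since $\binom{2n}n$ is the sum of the squares of the dimensions of the weight spaces, $K(x)\otimes_R\mathcal E_n$ is the algebra of all weight-preserving matrices.

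### 3.3 The isomorphism

For $m\ge1$, put $U_m=q^{1-m/2}\,Y_1g_1\cdots g_{m-1}\in\mathcal E_m$.

**Lemma 3.3.1.** *There is a surjective homomorphism $\Phi:D_n\to\mathcal E_n$ with $u\mapsto U_n$ and $E_i\mapsto E_i$ for $1\le i<n$.*

*Proof.* Write $U=U_n$. Expanding gives
$$g_{i+1}g_iE_{i+1}=qE_iE_{i+1}=E_ig_{i+1}g_i,$$
and the same with $i$ and $i+1$ exchanged. Hence $UE_i=E_{i+1}U$ for $i\le n-2$. Also, the element $\sigma=(g_2g_1)(g_3g_2)\cdots(g_{n-1}g_{n-2})$ satisfies
$$\sigma E_{n-1}=E_1\sigma=q^{n-2}E_1\cdots E_{n-1}.$$
Using $g_1Y_1=qY_2g_1^{-1}$, we find
$$q^{n-2}U^2=qY_1Y_2\,g_1^{-1}\sigma g_{n-1}=qY_1Y_2\,\sigma .$$
Therefore $U^2E_{n-1}=E_1U^2=E_1\cdots E_{n-1}$. With $E_n=UE_{n-1}U^{-1}$, conjugation by $U$ permutes the $E_i$ cyclically, and all the relations of §2.1 follow.

The image contains the $g_i^{\pm1}$ and $Y_1^{\pm1}$, and hence all the $Y_i^{\pm1}$. So $\Phi$ is onto by Proposition 3.2.2. ∎

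**Lemma 3.3.2.** *The element $e_t$ kills the weights $|j|>t$ and has rank at most one on the weights $\pm t$. The trace of $ue_t$ on the weight $\pm t$ space is $x^{\pm1}q^{t/2}$ if $t>0$, and $c$ if $t=0$.*

*Proof.* The map $\Phi(e_t)$ factors through $V_t$, which gives the first assertion. For $m\ge3$ we have
$$\cap_{m-1}g_{m-2}g_{m-1}\cup_{m-1}=(q\delta+1)(q+\delta)=q,$$
and so $\cap_{m-1}U_m\cup_{m-1}=U_{m-2}$. Directly, $\cap U_2\cup=c$. For $t>0$, the trace is therefore the scalar by which $U_t$ acts on a straight path. There $g_i=q$ and $Y_1=x^{\pm1}$. ∎

**Theorem 3.3.3.** *The map $\Phi$ is an isomorphism, and $I_t$ consists of the elements that kill all weights $|j|>t$.*

*Proof.* For all but finitely many $a\in K^\times$, specialising $x$ to $a$ turns the weight $t$ space into a simple $\mathcal E_n$-module of dimension $\nu_t$. By Lemma 3.3.2 and §2.2, it is $L_{t,z}$ with $z=aq^{t/2}$. Comparing dimensions shows that $G_t(z)$ is invertible.

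An element of $I_t\setminus I_{t-2}$ has a nonzero matrix $X$, and $X(z)G_t(z)\ne0$ for almost all $z$. So it acts nontrivially on the weight $t$ space. Together with Lemma 3.3.2, this proves both assertions. ∎

We identify $D_n$ with $\mathcal E_n$. If $V_n$ is graded so that every $Y_i$ is odd, then $O_n$ consists of the even maps.

## 4. Blocks

The element $c$ is central in $D_n$, so we may study one generalised eigenvalue at a time. In this section we complete $V_n$ at that eigenvalue and decompose it.

### 4.1 Weighted lattices

Let $\mathcal O=K[[h]]$, $F=K((h))$, $w=1+h$ and $\theta=w-w^{-1}$. The involution $\iota:w\mapsto w^{-1}$ of $\mathcal O$ has fixed ring $\mathcal R=K[[w+w^{-1}-2]]$, and $\mathcal O=\mathcal R\oplus\mathcal Rh$.

Fix $a\in K^\times$ and put $x=aw$. The completion $\widehat R$ of $R$ at $c=a+a^{-1}$ is $\mathcal O$ if $a^2\ne1$, and is $\mathcal R$ if $a^2=1$.

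A *lattice* over $\mathcal R$ or $\mathcal O$ is a free module $M$ of finite rank, together with a weight decomposition $F\otimes M=\bigoplus_{j\in\mathbb Z}M^j$. Morphisms are the linear maps that preserve weights. Tensor products are taken over $\mathcal R$, and weights add. We use the following rank principle.

$(*)$ The morphisms $M\to N$ form a saturated module of linear maps, of rank at most $\sum_j\dim M^j\dim N^j$. So a saturated module of linear maps that has this rank and consists of morphisms contains all morphisms.

In particular, $\widehat V_n=\widehat R\otimes_RV_n$ is a lattice with $\operatorname{End}(\widehat V_n)=\widehat R\otimes_RD_n$.

Let $\widehat R\langle j\rangle$ be $\widehat R$ placed in weight $j$. Let $N_d$ be the $\mathcal R$-lattice $\mathcal O$, in which the summands of $F\otimes\mathcal O$ given by $w\mapsto w^{\pm1}$ have weights $\pm d$.

Write $\mathcal O=\mathcal R\otimes_KK^2$, where $K^2=K\oplus Kh$. The $SL_2$-module $(K^2)^{\otimes m}$ is a direct sum of indecomposable tilting modules $T(m')$, with $m'\le m$ and $m'\equiv m\pmod 2$, and $T(m)$ occurs once [8]. The weights of $T(m)$ are $m,m-2,\dots,-m$, and $\pm m$ have multiplicity one.

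The weights of $N_\ell^{\otimes m}$ are $\ell$ times those for a maximal torus of $SL_2(F)$, so $SL_2$-maps are morphisms of lattices. We may therefore define
$$\mathcal T_m=\mathcal R\otimes_KT(m),$$
a direct summand of $N_\ell^{\otimes m}$. If $\ell=\infty$, we only use $\mathcal T_0=\mathcal R$.

**Lemma 4.1.1.** *The ring $\operatorname{End}(\mathcal T_m)$ is local with residue field $K$.*

*Proof.* After rescaling the weights, $N_\ell^{\otimes m}$ is the lattice $\widehat V_m$ for $q=a=1$, with $Y_i$ acting as $w$ on the $i$-th factor. In that case $\cup(1)=h\otimes1-1\otimes h$, and $\cap$ is an alternating form on $K^2$. So diagrams act as $SL_2$-maps.

Modulo the maximal ideal of $\mathcal R$, the lattice becomes $(K[h]/(h^2))^{\otimes m}$. We grade this by degree in $h$. The $SL_2$-endomorphisms preserve the degree, and $Y_i-1$ raises it.

By Proposition 3.2.2, each endomorphism $\phi$ reduces to an $SL_2$-map $\phi_0$ plus a map that raises the degree. The map $\phi\mapsto\phi_0$ is a homomorphism whose kernel is topologically nilpotent. It sends $\operatorname{End}(\mathcal T_m)$ onto the local ring $\operatorname{End}_{SL_2}T(m)$. ∎

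### 4.2 The blocks of $D_n$

**Definition 4.2.1.** An integer $k$ is a *wall* if $a^2q^{2k}=1$. The reflections $j\mapsto2k-j$ in the walls generate a group acting on $\mathbb Z$.

A *label* is an integer $j$ with $|j|\le n$ and $j\equiv n\pmod2$; if $a^2=1$, we also require $j\ge0$. A *class* is a nonempty set consisting of all the labels in one orbit. The label $0$ is *void* if $\delta=a+a^{-1}=0$.

We put $L(a,j)=L_{|j|,z}$, where $z=aq^{j/2}$ if $j\ge0$ and $z=a^{-1}q^{-j/2}$ if $j\le0$. This is zero only for a void label. Replacing $a$ by $a^{-1}$ and $j$ by $-j$ changes nothing, and we identify classes accordingly.

The set of walls is empty or is a coset of $\ell\mathbb Z$. When $\ell=\infty$, such a coset is a single point.

**Definition 4.2.2.** If the closed segment from $0$ to $j$ contains no wall, put $P_j=\widehat R\langle j\rangle$. Otherwise, let $b$ be the wall on that segment nearest to $0$, and write $|j-b|=m\ell+d$ with $0\le d<\ell$. Put
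$$P_j=\widehat R\langle b\rangle\otimes\mathcal T_m\otimes N_d,$$
omitting the last factor if $d=0$.

This formula is modelled on Donkin's tensor product theorem [8]. In the second case:

$(**)$ The weights of $P_j$ are the points of the orbit of $j$ that lie between $j$ and $2b-j$ inclusive, and $j$ has multiplicity one.

Thus $j$ is the unique label of greatest absolute value among the weights of $P_j$. Moreover, all the $P_j$ in one class share a weight, namely a point of the orbit nearest to $0$.

**Proposition 4.2.3.** *The $P_j$, for the nonvoid labels $j$, are the indecomposable summands of $\widehat V_n$, and they are pairwise nonisomorphic. The simple module corresponding to $P_j$ is $L(a,j)$.*

*Proof.* We first show that $\operatorname{End}(P_j)$ is local. If $0<d<\ell$, the integers $k\ell\pm d$ with $k\equiv m\pmod2$ are distinct. So $(*)$ gives
$$\operatorname{End}(P_j)=\widehat R\otimes\operatorname{End}(\mathcal T_m)\otimes\mathcal O,$$
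with the last factor omitted if $d=0$. This ring is local by Lemma 4.1.1. The $P_j$ are distinguished by their weights.

Next we decompose $\widehat V_n$. It is a product of local rings, one for each sequence of residues of $(Y_1,\dots,Y_n)$. Each factor is a direct summand as a lattice. Fix a factor and a path $\pi$ belonging to it.

The ring $\widehat V_{i+1}$ is obtained from $\widehat V_i$ by adjoining a root of $Y^2-c_iY+1$, where $c_i$ is the function $xq^{\pi_i}+(xq^{\pi_i})^{-1}$. There are two cases.

- If $\pi_i$ is not a wall, the two roots have distinct residues. By Hensel's lemma, the local factor splits into two copies of itself.
- If $\pi_i$ is a wall, then $c_i=\pm(w+w^{-1})$ on the whole factor. The factor is then tensored with $\mathcal O$, and the new generator $\pm Y_{i+1}$ takes the values $w^{\epsilon_{i+1}}$.

Let $i_1<\dots<i_r$ be the indices $i<n$ for which $\pi_i$ is a wall, and put $i_{r+1}=n$. If $r=0$, the factor is $P_{\pi_n}$. Otherwise its $2^r$ paths are obtained from $\pi$ by reflecting tails at these times. The factor is then
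$$\widehat R\langle b\rangle\otimes N_{d_1}\otimes\dots\otimes N_{d_r},\qquad b=\pi_{i_1},\quad d_k=|\pi_{i_{k+1}}-\pi_{i_k}|.$$
Here $b$ is the first wall met by $\pi$, we have $d_k\in\{0,\ell\}$ for $k<r$, and $d_r\le\ell$. Now $N_0\cong\mathcal R^2$, and $N_\ell^{\otimes m}$ is a sum of lattices $\mathcal T_{m'}$. So the factor is a sum of lattices $P_j$ with $j$ a label.

Conversely, the straight path to $j$ shows that $P_j$ is a summand of $\widehat V_{|j|}$. For $t\ge1$, the identity $\cap_t\cup_{t+1}=1$ makes $V_t$ a summand of $V_{t+2}$. Since $\cap\cup=\delta$ and $\cap U_2\cup=c$, the lattice $P_0$ is a summand of $\widehat V_2$ unless $0$ is void.

Finally, let $f$ be the projection onto a summand $P_j$, let $L$ be the corresponding simple module, and put $t=|j|$. By Theorem 3.3.3, $f$ lies in the completion of $I_t$, so $I_tL\ne0$.

Choose a stable $\mathcal O$-form of the weight $j$ space, and let $\overline M_j$ be its reduction modulo $h$. Then $f$ has rank one on $\overline M_j$. So $L$ is a composition factor of $\overline M_j$, and $I_{t-2}L=0$. As $e_t$ has rank at most one on $\overline M_j$, it kills every other composition factor. Lemma 3.3.2 therefore gives the trace of $ue_t$ on $L$, and shows that $L=L(a,j)$. In particular, a void label cannot occur. ∎

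**Theorem 4.2.4.** *The blocks of $D_n$ correspond bijectively to the classes. The block of a class $\mathfrak b$ has simple modules $L(a,j)$ and basic algebra*
$$A_{\mathfrak b}=\operatorname{End}\Big(\bigoplus_jP_j\Big),$$
*where $j$ runs over the nonvoid labels in $\mathfrak b$.*

*Proof.* By Proposition 4.2.3, $\widehat R\otimes D_n$ is Morita equivalent to the endomorphism ring of the sum of all the $P_j$. This ring is an order, and $\operatorname{Hom}(P_i,P_j)\ne0$ exactly when $P_i$ and $P_j$ share a weight. That happens exactly when $i$ and $j$ lie in the same class. ∎

In characteristic zero, and in large characteristic, the tilting modules can be eliminated. Let $S$ be the $\widehat R$-algebra of $\mathcal O$-valued functions on the weights occurring in the block, generated by $y(i)=i\theta$. If $\mathfrak b$ does not consist of walls, add a second generator $y'(i)=\pm\theta$, whose sign distinguishes the congruence classes modulo $2\ell$ in the orbit (there are at most two). Let $S_j$ be the restriction of $S$ to the weights of $P_j$.

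**Corollary 4.2.5.** *If $p=0$ or $p>\max(2,n/\ell)$, then $A_{\mathfrak b}\cong\operatorname{End}_S\big(\bigoplus_jS_j\big)$.*

*Proof.* Each $m!$ that occurs is invertible, so $\mathcal T_m$ is the ring of symmetric elements in
$$\mathcal O^{\otimes m}=\mathcal R[\theta_1,\dots,\theta_m]/(\theta_i^2-\theta^2).$$
This ring is generated by $\theta_1+\dots+\theta_m$, and its weights have multiplicity one. On $P_j$ we have
$$y=b\theta+\ell(\theta_1+\dots+\theta_m)+d\,\theta_{m+1},\qquad y'=\pm\theta_{m+1}.$$
A finite $\ell$ is invertible in $K$, so $P_j=S_j$. Two distinct weights congruent modulo $2\ell$ differ by $2\ell k$ with $0<k\le n/\ell$, so $S$ separates the weights. Hence the morphisms are exactly the $S$-linear maps. ∎

### 4.3 The blocks of $O_n$

Call a class *special* if it contains $0$ and $a+a^{-1}=0$. Write $\Pi$ for the parity shift of a graded lattice. If $p=2$, we grade $\mathcal O$ by making $w$ odd, so that its even part is $K[[w^2-1]]$.

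**Proposition 4.3.1.** *The blocks of $O_n$ correspond bijectively to the classes, with $a$ and $-a$ identified. The basic algebra $A^0_{\mathfrak b}$ is as follows.*

(i) *If $\mathfrak b$ is not special, it is $A_{\mathfrak b}$ for $p\ne2$, and the even part of $A_{\mathfrak b}$ for $p=2$.*

(ii) *If $\mathfrak b$ is special, it is the ring of even endomorphisms of*
$$P_0\oplus\Pi P_0\oplus\bigoplus_{0<j\in\mathfrak b}P_j'.$$
*Here $P_j'=P_j\oplus P_{-j}$ for $p\ne2$, and $P'_j=P_j$ for $p=2$. The first two summands are omitted if $0$ is void.*

*Proof.* Suppose that $p\ne2$. Then $O_n$ is the fixed ring of the involution $\tau$ induced by $Y_i\mapsto-Y_i$, which replaces $a$ by $-a$. If $\tau$ exchanges two blocks, the fixed ring of their product is isomorphic to either one.

A block is fixed only when $-a=a^{-1}$ and $\mathfrak b=-\mathfrak b$. In that case the walls are symmetric about $0$, which is not a wall. Each orbit has exactly one point in the closed interval between the walls adjacent to $0$, or is a single point if there are no walls. So the fixed block is the special one.

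For this $a$, the map $\tau$ acts $\iota$-semilinearly on $\widehat V_n$ and negates weights. So it exchanges the isomorphism classes of $P_j$ and $P_{-j}$. The graded lattice $\widehat V_n\oplus\Pi\widehat V_n$ is induced from the ungraded lattice $\widehat V_n$. Its part in the special block is therefore a sum of copies of $P_0\oplus\Pi P_0$ and of the $P'_j$. The latter are indecomposable as graded lattices, because $P_j\not\cong P_{-j}$.

Suppose that $p=2$. Idempotents in a graded commutative ring are then even, and $SL_2$-maps are homogeneous for the basis $1,w$ of $K^2$. So the decomposition in Proposition 4.2.3 is graded, with summands $P_j$ and $\Pi P_j$. For $j\ne0$, the lattice $P_j$ occurs once in $\widehat V_{|j|}$, which has the odd automorphism $Y_1$. Hence $\Pi P_j\cong P_j$.

In either characteristic, $P_0=\widehat R$ is isomorphic to $\Pi P_0$ unless $c$ is a nonunit, that is, unless the class is special. In the special case, either both occur or neither does, since $\widehat V_n\cong\Pi\widehat V_n$. Connectedness follows as in Theorem 4.2.4, because multiplication by $c$ turns an odd morphism into an even one. ∎

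### 4.4 The blocks of $TL(\widehat A_{n-1})$

The *principal block* is the block of the trivial module, on which every $E_i$ acts as zero. Let $J_{\mathfrak b}\subseteq A^0_{\mathfrak b}$ be the ideal of maps that vanish on the weights $\pm n$.

**Proposition 4.4.1.** *The nonprincipal blocks of $TL(\widehat A_{n-1})$ are the blocks of $O_n$ that contain neither of the labels $\pm n$. The principal block has basic algebra*
$$K\oplus\prod_{\mathfrak b}J_{\mathfrak b},$$
*where the product is over the remaining blocks of $O_n$. Only finitely many of these $J_{\mathfrak b}$ are nonzero, and the basic algebra is an order.*

*Proof.* Let $\varepsilon$ be the projection onto the weights $|j|<n$. It is an even central idempotent of $K(c)\otimes D_n$. So $\zeta=g(c^2)\varepsilon$ lies in $O_n$ for some nonconstant polynomial $g$. By Theorem 3.3.3, $\zeta\in J$, and $\zeta$ acts on $J$ as $g(c^2)$.

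A finite-dimensional module is killed by a nonzero polynomial in $\zeta$. So $J$ acts on it through finitely many of its completed components $\widehat J_{\mathfrak b}$, where $\widehat J_{\mathfrak b}$ is an ideal in the completed block $\widehat O_{\mathfrak b}$ of $O_n$. Conversely, $J$ is dense in any finite product of these components.

If $\mathfrak b$ avoids $\pm n$, then $\widehat J_{\mathfrak b}=\widehat O_{\mathfrak b}$ has an identity and splits off. Otherwise we may assume that $n\in\mathfrak b$. Then $\widehat J_{\mathfrak b}\ne0$ exactly when there is a wall $k$ with $0<k<n$, which leaves finitely many values of $a$.

For such a block, write $1=f_{\mathfrak b}+f'_{\mathfrak b}+f''_{\mathfrak b}$ as a sum of orthogonal idempotents. Here $f_{\mathfrak b}$ projects onto the summands involving the weights $\pm n$, each of which occurs once, and $f_{\mathfrak b}+f'_{\mathfrak b}$ is a basic idempotent. Then $f'_{\mathfrak b}\in\widehat J_{\mathfrak b}$ and $f''_{\mathfrak b}\in\widehat J_{\mathfrak b}f'_{\mathfrak b}\widehat J_{\mathfrak b}$. So $1-\sum f''_{\mathfrak b}$ is a full idempotent of $K\oplus\prod\widehat J_{\mathfrak b}$, and its corner is $K\oplus\prod J_{\mathfrak b}$.

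In this corner, $1-\sum f'_{\mathfrak b}$ is primitive, because $f_{\mathfrak b}J_{\mathfrak b}f_{\mathfrak b}$ lies in the radical. The corner is connected because each $A^0_{\mathfrak b}$ is. For the same reason $\varepsilon\notin J_{\mathfrak b}$. So sending $1$ to $\varepsilon$ embeds the corner as an order in $\prod\varepsilon(Q\otimes A^0_{\mathfrak b})$. ∎

## 5. Classification of Indecomposable Modules

Four completed path algebras will account for all the blocks that are not wild. We compose arrows from right to left.

- $\mathsf U=K[[s]]$ is given by one loop.
- $\mathsf C$ is given by the oriented cycle on two vertices.
- $\mathsf G$ has arrows $\alpha:1\to2$ and $\beta:2\to1$ and a loop $\gamma$ at $2$, with $\gamma\alpha=\beta\gamma=0$.
- $\Sigma_2$ is the case $r=2$ of the algebra $\Sigma_r$. This has arrows $\alpha_k:0\to k$ and $\beta_k:k\to0$ for $1\le k\le r$, with $\alpha_i\beta_k=0$ for $i\ne k$.

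The finite-dimensional indecomposable modules for $\mathsf U$ and $\mathsf C$ are uniserial, with one for each top and each length.

Modulo any power of the radical, $\mathsf G$ and $\Sigma_2$ are string algebras. So they are tame, and their indecomposables are the string and band modules [5]. A string module is given by a reduced walk in the quiver that avoids the relations. A band module is given by a primitive cyclic such walk, containing both direct and inverse arrows, together with an invertible Jordan block. The algebra $\mathsf G$ is the one that Gelfand and Ponomarev [13] met in their work on the Lorentz group.

### 5.1 The algebras $D_n$ and $O_n$

**Theorem 5.1.1.** *Let $\mathfrak b$ be a class, and let $|\mathfrak b|$ be its number of labels, including a void one.*

(i) *If $|\mathfrak b|=1$, then $A_{\mathfrak b}\cong\mathsf U$. Also $A^0_{\mathfrak b}\cong\mathsf C$ if $\mathfrak b$ is special, and $A^0_{\mathfrak b}\cong\mathsf U$ otherwise.*

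(ii) *Suppose that $|\mathfrak b|=2$, that $\mathfrak b$ is not special, and that we do not have both $a^2=1$ and $\mathfrak b=\{\ell,3\ell\}$. Then $A^0_{\mathfrak b}\cong\mathsf G$. The algebra $A_{\mathfrak b}$ is isomorphic to $\mathsf G$ if $p\ne2$, and is wild if $p=2$.*

(iii) *In all other cases, both $A_{\mathfrak b}$ and $A^0_{\mathfrak b}$ are wild.*

*Proof.* A class with a void label contains all the labels, so it has at least three elements. Put $\varpi=w\theta=w^2-1$. This is a uniformiser of $\mathcal O$ if $p\neq2$, and of the even part of $\mathcal O$ if $p=2$. The ring $\mathcal O\otimes\mathcal O$ is spanned over $\mathcal O$ by $(1,1)$ and $(w,w^{-1})$, so
$$\mathcal O\otimes\mathcal O=\{(f,g)\in\mathcal O^2:f\equiv g\bmod\varpi\}.\tag{1}$$

(i) The lattice $P_j$ is $\widehat R\langle j\rangle$ or some $N_d$ with $d>0$. Its endomorphism ring is $\mathcal O$ or $\mathcal R$, and for $p=2$ the even part is again a power series ring. In the special case $P_0=K[[c]]$ with $c$ odd, and the even endomorphisms of $P_0\oplus\Pi P_0$ form $\mathsf C$.

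(ii) For the node $S=K[[\xi,\eta]]/(\xi\eta)$ we have $\operatorname{End}_S(S\oplus S/(\eta))\cong\mathsf G$. Indeed, take $\beta$ to be the projection, and $\alpha$ and $\gamma$ to be multiplication by $\xi$ and $\eta$.

Let $\mathfrak b=\{i,j\}$ with $|i|<|j|$. Suppose first that we do not have $a^2=1$ and $\mathfrak b=\{0,2\ell\}$. Then Definition 4.2.2 gives one of the following:

- $a^2\ne1$, $P_i=\mathcal O\langle i\rangle$ and $P_j=\mathcal O\langle b\rangle\otimes N_d$, with $0<d\le\ell$;
- $a^2=1$, $P_i=N_d$ and $P_j=N_\ell\otimes N_{\ell-d}$, with $0<d<\ell$.

In both cases $P_j$ is the ring (1), its weights have multiplicity one, and $P_i$ is its projection onto one coordinate. So the morphisms are the $P_j$-linear maps.

If $p\ne2$, the ring (1) is a node. If $p=2$, its even part is a node, and it has an odd unit. This gives $\mathsf G$ in the cases stated. For $p=2$, the full ring (1) contains $(h,h)$ but not $(h,0)$, since $\varpi=h^2$. So $A_{\mathfrak b}$ is wild by Lemma 2.3.2(b).

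If $a^2=1$ and $\mathfrak b=\{0,2\ell\}$, then $p\ne2$, because $\mathfrak b$ is not special. With $y=\theta_1+\theta_2$, we have
$$P_{2\ell}=K[[\theta^2,y]]/\big(y(y^2-4\theta^2)\big),\qquad P_0=P_{2\ell}/(y).$$
This is again a node and one of its branches.

(iii) Define the *width* of $P_j$ to be $\sum_i\dim P_j^i$, summed over the labels $i$. The ring $Q\otimes\operatorname{End}(P_j)$ is a product of matrix algebras of sizes $\dim P^i_j$; when $a^2=1$ this follows by Galois descent. If $p=2$, the same holds for its even part, because the weight spaces have homogeneous bases. So by Lemma 2.3.2(a), a lattice of width at least $3$ makes $A_{\mathfrak b}$ wild. It also makes $A_{\mathfrak b}^0$ wild, except possibly when $\mathfrak b$ is special and $p\ne2$.

*Special classes with $|\mathfrak b|>1$.* If $p=2$, then $2\ell\in\mathfrak b$ and $T(2)=K^2\otimes K^2$, so $P_{2\ell}$ has width $3$.

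If $p\ne2$, then $|\mathfrak b|$ is odd, so $A_{\mathfrak b}$ is covered by the next case. For $j>0$, the lattice $P_j'$ has the weights $\pm j$, and has the weight $0$ at least twice. Descent along $\tau$ gives three orthogonal even idempotents over $Q$. So $A^0_{\mathfrak b}$ is wild.

*Classes with $|\mathfrak b|\ge3$.* Suppose that $a^2=1$ or that $\mathfrak b$ consists of walls. By $(**)$, every label in $\mathfrak b$ of smaller absolute value than $j$ is a weight of $P_j$. So some $P_j$ has width at least $3$.

Otherwise, any $P_j$ with $m\ge1$ has width at least $4$. This leaves only
$$\mathfrak b=\{i,\ 2b_+-i,\ 2b_--i\},$$
where $b_-<0<b_+$ are adjacent walls and $b_-<i<b_+$. The two larger lattices are copies of (1), and they share only the weight $i$. A morphism from either to the other has the form $(f,g)\mapsto(\lambda f,0)$ with $\lambda\in\varpi\mathcal O$. A composite of two such maps is divisible by $\varpi^2$, so Lemma 2.3.2(d) applies.

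*The class $\{\ell,3\ell\}$ with $a^2=1$.* If $p=3$, the weight $1$ occurs twice in $T(3)$, so $P_{3\ell}$ has width $3$.

If $p\ne3$, then $T(3)$ consists of the symmetric tensors. So $P_{3\ell}$ is a ring of functions on its weights, and is its own endomorphism ring. For $f\in P_{3\ell}$, let $f_k$ be the value of $f$ when $k$ of the variables $w_1,w_2,w_3$ equal $w^{-1}$ and the others equal $w$.

As $f$ has degree at most one in each variable, the second differences of the sequence $f_0,\dots,f_3$ are divisible by $\theta^2$. If $f_0=f_3=0$, it follows that $\theta^2$ divides $3f_1$, and hence $f_1$.

The even element $w_1w_2w_3(\theta_1+\theta_2+\theta_3)$ lies in the radical and has $f_1=w\theta$. So its projection onto the weights $\pm\ell$ is not in the ring, and Lemma 2.3.2(b) applies. ∎

### 5.2 The affine Temperley–Lieb algebra

**Theorem 5.2.1.** *Let $K$ be algebraically closed, and let $v\in K^\times$ and $n\ge3$ be arbitrary.*

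(i) *The nonprincipal blocks of $TL(\widehat A_{n-1})$ have basic algebras $A^0_{\mathfrak b}$, for the classes $\mathfrak b$ that avoid $\pm n$. Each is $\mathsf U$, $\mathsf C$, $\mathsf G$ or wild, as specified in Theorem 5.1.1.*

(ii) *If $\ell>n$, or if $n=3$ and $\ell=2$, the principal block has basic algebra $\Sigma_{n-1}$.*

(iii) *The principal block is tame, with basic algebra $\Sigma_2$, if $n=3$ and $v^6\ne1$. It is wild in every other case.*

*Proof.* Part (i) follows from Proposition 4.4.1.

(ii) The classes with $J_{\mathfrak b}\ne0$ are those of $n$ for $a^2=q^{-2k}$, where $0<k<n$. If $\ell>n$, they are the classes $\{2k-n,n\}$. If $n=3$ and $\ell=2$, they are $\{-1,3\}$ and $\{1,3\}$.

In both cases they give $n-1$ distinct blocks of $O_n$, all covered by Theorem 5.1.1(ii). In $\mathsf G$, the ideal $J_{\mathfrak b}$ is topologically spanned by the paths through the vertex $1$. Adjoining an identity to the product of $n-1$ such ideals gives $\Sigma_{n-1}$.

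(iii) The first assertion follows from (ii), since $v^6\ne1$ means that $\ell\notin\{1,3\}$. Two cases remain.

Suppose that $n\ge4$ and $q^{2n}\ne1$. For $a^2=q^{-2k}$ with $0<k<n$, the lattice $P_n$ has the weight $2k-n$, by $(**)$. Taking $k=1$ and $k=n-1$ gives $t=n-2$, with $z^2=q^{n}$ and $z^2=q^{-n}$ respectively. Taking $k=2$ gives $t=n-4$.

These are three distinct simple factors of the principal order over $Q$. The idempotent of the trivial module is nonzero in each of them, so Lemma 2.3.2(a) applies.

Suppose finally that $q^{2n}=1$. For $1\le i,j\le n$, let $b_{ij}$ be the product $E_iE_{i\pm1}\cdots E_j$ along the line $1,\dots,n$. Modulo $I_{n-4}$, these elements form a basis of $J$ over $K[\xi^{\pm1}]$, where $\xi$ changes the winding number by two. They satisfy $b_{ij}b_{kl}=G_{jk}b_{il}$, where
$$G_{jj}=\delta,\qquad G_{j,j\pm1}=1,\qquad G_{n1}=\xi,\qquad G_{1n}=\xi^{-1},$$
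and the other entries vanish. The eigenvalues of $G$ are $\delta+\omega+\omega^{-1}$, with $\omega^n=\xi$. Hence
$$\det G=\pm(\xi+\xi^{-1}-q^n-q^{-n}),$$
which has a double zero at $\xi=q^n$.

Put $y=\xi-q^n$. Over $K[[y]]$, the Smith normal form $G'$ of $G$ is $\operatorname{diag}(1,\dots,1,y^2)$ or $\operatorname{diag}(1,\dots,1,y,y)$. The corresponding completion of $TL(\widehat A_{n-1})/(O_n\cap I_{n-4})$ is the connected order $K+M_n(K[[y]])G'$. Its modules lie in the principal block.

The corner of this order at the trivial module is $K+y^2K[[y]]$ or $K+yM_2(K[[y]])$. So it is wild by Lemma 2.3.2(c). ∎

We finish by spelling out the result in the setting of [15]. Write $M(t,\alpha)$ for the restriction of $L_{t,z}$ to $TL(\widehat A_{n-1})$, where $t<n$ and $\alpha=z^2$. For $t>0$, this $\alpha$ is the parameter in [15, Theorems 4.1.3 and 4.2.2]. For $t=0$, the parameters $\alpha$ and $\alpha^{-1}$ give the same module.

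**Corollary 5.2.2.** *Suppose that $v$ is not a root of unity, and recall that $q=-v$. In any characteristic, the blocks of $TL(\widehat A_{n-1})$ are as follows, where $t\equiv t'\equiv n\pmod 2$.*

(a) *The principal block contains the trivial module and the $n-1$ modules $M(t,q^{\pm n})$. Its basic algebra is $\Sigma_{n-1}$, which is tame for $n=3$ and wild for $n\ge4$.*

(b) *For $0\le t<t'<n$, each pair $\{M(t,q^{\pm t'}),\,M(t',q^{\pm t})\}$, with matching signs, forms a block with basic algebra $\mathsf G$.*

(c) *For even $n$, the two composition factors of $M(0,-1)$ form a block with basic algebra $\mathsf C$.*

(d) *Every other $M(t,\alpha)$ is the only simple module in its block, whose basic algebra is $\mathsf U$.*

*Proof.* There is at most one wall, so each class has at most two labels. After inverting $a$ if necessary, the classes with two labels are $\{\mp t,t'\}$ with $t<t'$ and $a^2=q^{\pm t-t'}$. The special class is $\{0\}$, and it is not void. Now apply Definition 4.2.1 and Theorem 5.2.1. ∎
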